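# Circle packings of punctured surfaces: all cone angles, and a sharp rigidity threshold at 3π

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bowers and Ruffoni showed that an infinite bounded-degree triangulation of a punctured surface is realized by a circle packing in a hyperbolic metric with prescribed cone angles less than π. They conjectured that their construction has a unique limit when the ends are parabolic. We determine exactly which cone angles occur, with no bound on the degree, and we prove the conjecture for all of these angles. For parabolic ends of unbounded degree, uniqueness still holds for angles at most 3π, and this constant is sharp.

## 1. Introduction

### Setting

Let $\bar S$ be a closed connected oriented surface, let $P=\{p_1,\dots,p_n\}\subset\bar S$ be nonempty, and assume that $S=\bar S\setminus P$ has $\chi(S)<0$. Let $K$ be a locally finite simplicial triangulation of $S$, with vertex set $V$. The vertices accumulate at the punctures.

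A *label* assigns a radius $r_v>0$ to each vertex. We refer to a label by the function $u=\log\tanh(r/2)$. Gluing hyperbolic triangles with edge lengths $l_{vx}=r_v+r_x$ gives a metric surface $S_u$. In it, the discs $D_v$ of radius $r_v$ about the vertices have disjoint interiors and are tangent along the edges of $K$. The *excess* $\operatorname{ex}_u(v)$ is the angle sum at $v$ minus $2\pi$. We call $u$ a *packing* if $\operatorname{ex}_u\equiv0$, and a *subpacking* if $\operatorname{ex}_u\ge0$.

Let $\Theta=(\theta_1,\dots,\theta_n)\in[0,\infty)^n$, where angle $0$ means a cusp. A *$\Theta$-realization* of $K$ consists of a packing $u$, a hyperbolic metric on $\bar S$ with cone angles $\Theta$ at $P$, and a Riemannian isometric embedding $S_u\to S$ homotopic to the identity. It *fills* if the embedding is onto.

The end $p_i$ is *parabolic* if there is a positive $\mu\in\ell^2(V)$ whose sum is infinite along every simple edge path tending to $p_i$. This is the vertex extremal length condition of He and Schramm [HS].

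A *loop* around $p\in P$ is a simple edge cycle $c$ bounding a closed punctured disc $E_c$ about $p$. Choose loops $c_{i,m}\to p_i$, and replace each $E_{c_{i,m}}$ by the cone over $c_{i,m}$ with apex $p_i$. This gives finite triangulations $\widehat K_m$ of $\bar S$. The *approximations* $u_m$ are the labels on $\widehat K_m$ with angle sum $\theta_i$ at $p_i$ and $2\pi$ elsewhere, when these exist.

### Previous results

Prescribed angle sums on finite triangulations are understood by work of Thurston [T] and Bowers [B]. For infinite triangulations, existence and uniqueness of the *complete* packing are due to Beardon–Stephenson, Schramm and He–Schramm [BS, S, HS]. For parabolic ends this is the case $\Theta=0$.

For general cone angles, the best result I know is that of Bowers and Ruffoni [BR, Theorem 4.1]:

> If $K$ has bounded degree, all $\theta_i<\pi$, and $\sum\theta_i<-2\pi\chi(S)$, then a subsequence of the approximations converges to a $\Theta$-realization.

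They conjecture [BR, Remark 4.3] that the limit is unique when the ends are parabolic, and they prove this in certain symmetric cases. Related existence and rigidity theorems [D, H, GHZ, GYZ, HZ] concern decompositions of the disc, rather than prescribed cone angles at ends.

### New results

A *region* is a component $U$ of $S\setminus\Gamma$, where $\Gamma$ is a finite, possibly empty, union of closed edges. Let $\ell(U)$ be its number of sides; an edge of $\Gamma$ with $U$ on both sides counts twice. Let $I(U)$ be the set of $i$ such that $U$ contains a punctured neighbourhood of $p_i$. Define $\mathcal A(K)\subset[0,\infty)^n$ by the inequalities
$$\sum_{i\in I(U)}\theta_i<\pi\big(\ell(U)-2\chi(U)\big)\quad\text{for all regions }U\text{ with }I(U)\neq\emptyset. \tag{1}$$
The right sides are integer multiples of $\pi$ and are bounded below, so at most $2^n-1$ of these inequalities are needed. The region $U=S$ gives the Gauss–Bonnet inequality.

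**Theorem A (existence).** *For every $K$, a $\Theta$-realization exists if and only if $\Theta\in\mathcal A(K)$. A realization fills if and only if all ends are parabolic. A vector $\Theta$ is realized by every triangulation of $S$ if and only if*
$$\sum\theta_i<-2\pi\chi(S)\qquad\text{and}\qquad\sum(\theta_i-2\pi)^+<\pi. \tag{2}$$

**Theorem B (isolated singularities).** *At a parabolic end, every packing has a cone point or a cusp.*

**Theorem C (rigidity).** *Let $K$ have parabolic ends and let $\Theta\in\mathcal A(K)$. Suppose that, for each $i$, either $\theta_i\le3\pi$ or the degrees are bounded near $p_i$. Then:*

1. *Exactly one packing $u_\Theta$ has cone angles $\Theta$.*
2. *Every packing whose cone angles are all at least those of $\Theta$ is at most $u_\Theta$.*
3. *For every choice of loops, the whole sequence $u_m$ converges pointwise to $u_\Theta$.*

*If $K$ has bounded degree, then $\Theta\mapsto u_\Theta$ is a homeomorphism from $\mathcal A(K)$ onto the space of all packings of $K$, with the topology of pointwise convergence.*

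In particular, the conjecture of Bowers and Ruffoni is true.

**Theorem D (sharpness).** *For every $\theta\in(3\pi,5\pi)$, the once-punctured surface of genus $6$ has a triangulation with parabolic end that admits two different packings with cone angle $\theta$.*

We make no uniqueness claim for non-parabolic ends.

The proofs use the Perron method of [BS], the conductances and the bound (5) of [H], and length–area arguments in the style of Ahlfors and [HS]. The choice of loops in Lemma 5.2 is modelled on estimates for orthodiagonal maps [GJN].

## 2. Preliminaries

The symbols $\lesssim$ and $\asymp$ hide positive constants that are independent of the vertex, scale or sequence index under discussion. Besides standard complex analysis, we quote two results.

**(F)** [B, Theorem 4.1; see also BR, §3]. Let $\phi\ge0$ be a function on the vertices of a simplicial triangulation of a closed surface. Suppose that $\sum_{v\in W}\phi(v)<\pi F_W$ for every nonempty connected vertex set $W$, where $F_W$ is the number of triangles meeting $W$. Then there is a unique label with angle sums $\phi$. The radius is infinite, giving a cusp, exactly where $\phi=0$.

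**(N)** [N; FSX]. A conformal metric of curvature $-1$ on the punctured disc $\mathbb D^*$ is isometric near $0$ to a standard hyperbolic cone or cusp.

### One triangle

Consider a triangle with radii $r_1,r_2,r_3$, angles $\alpha_i$ and inradius $\varrho$. Its incircle touches the sides at the tangency points of the discs. The half-angle formulas give
$$\tanh^2\varrho=\frac{\sinh r_1\sinh r_2\sinh r_3}{\sinh(r_1+r_2+r_3)},\qquad
\tan^2\frac{\alpha_1}2=\frac{\tanh^2\varrho}{\sinh^2r_1}\le\min\Big(\frac1{\sinh^2r_1},\frac{\sinh r_2}{\sinh r_1}\Big). \tag{3}$$
Put $\kappa_{ij}=\tanh\varrho/\sinh l_{ij}$. Differentiating, with $du=dr/\sinh r$, gives
$$\frac{\partial\alpha_1}{\partial u_2}=\kappa_{12}=\frac{\sin\alpha_1\,\sinh l_{13}}{2\sinh(r_1+r_2+r_3)},\qquad
\frac{\partial\alpha_1}{\partial u_1}=-\kappa_{12}\cosh l_{12}-\kappa_{13}\cosh l_{13}. \tag{4}$$
Thus increasing one radius decreases its own angle, increases the other two angles, and strictly increases the area. Subtracting a positive constant from $u$ increases every angle.

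For an edge $e$, let $C_e$ be the sum of $\kappa_e$ over its two triangles. Since $\kappa_{12}\le\alpha_1/2$, a packing satisfies
$$\sum_{x\sim v}C_{vx}\le2\pi. \tag{5}$$
If the radii are bounded above, then $r\asymp e^u$, and (3) gives the following.

**(Comp)** Among labels with a common upper bound on the radii, a bounded change in $u$ changes each $\kappa_e$ by a bounded factor.

### Three lemmas

**Lemma 2.1.** *Subpackings are closed under taking the maximum of two labels and under subtracting positive constants. Their radii satisfy $\sinh r_v\le\cot(\pi/\deg v)$. Every subpacking $w$ lies below a packing $\hat w$ that is a pointwise limit of subpackings, each differing from $w$ at finitely many vertices.*

*Proof.* The first claim follows from (4), and the second from (3). For the third, list the vertices so that each occurs infinitely often. At each step, increase the radius of the current vertex until its excess is zero. This preserves subpackings. The labels increase and are bounded at each vertex, so they converge, and the limit has zero excess. ∎

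**Lemma 2.2.** *Let $A$ be a compact hyperbolic annulus with piecewise smooth boundary and no cone points. Then $\operatorname{Area}A\le\operatorname{length}\partial A$. If the boundary consists of geodesic edges of lengths $l_e$, then $\operatorname{Area}A\le\sum_e\min(l_e,\pi)$.*

*Proof.* In the upper half-plane, the form $dx/y$ has norm $1$, and its differential is the area form. Its integral along any geodesic arc is at most $\pi$ in absolute value. Cut $A$ along an arc, develop $N$ consecutive copies, and apply Stokes' theorem. The two copies of the cut contribute $O(1)$. Divide by $N$ and let $N\to\infty$. ∎

Let $X$ be $\bar S$ with a hyperbolic metric of cone angles $\Theta$. The last segment of a shortest path from $x$ starts at $x$ or at a cone point. Hence
$$\operatorname{Area}B(x,t)\le\Omega(\cosh t-1) \tag{6}$$
with $\Omega=2\pi+\sum\theta_i$. If $x=p_i$ is a cone point and $t$ is small, we may take $\Omega=\theta_i$.

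**Lemma 2.3.** *For each $\Omega$ there is $\epsilon>0$ with the following property. Suppose that $R\le1$ and that (6) holds for $t\le R$. Among smooth round discs with disjoint interiors, at most $\Omega/\pi$ have radius at least $R$ and distance at most $\epsilon R$ from $x$.*

*Proof.* Put $t=\sqrt\epsilon R$. As $\epsilon\to0$, each such disc covers area at least $(1-o(1))\pi t^2/2$ of $B(x,t)$. This ball has area at most $(1+o(1))\Omega t^2/2$. The number of discs is an integer, so for small $\epsilon$ it is at most $\Omega/\pi$. ∎

## 3. Parabolic ends: proof of Theorem B

Fix a parabolic end $p$, a weight $\mu$ as in the definition, and a loop $c$ around $p$. We use the following observation. If a finite union of triangles of $E_c$ contains all the triangles of $E_c$ meeting $c$, then the rest of its boundary is a mod 2 cycle homologous to $c$. It therefore contains a loop around $p$.

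For a vertex $v\in E_c$, let $d(v)$ be the infimum of the $\mu$-weights of paths in $E_c$ from $c$ to $v$, endpoints included. By König's lemma, the sublevel sets of $d$ are finite. Put
$$J_v=[d(v)-\mu_v,\ d(v)],\qquad V_t=\{v:t\in J_v\}.$$
Adjacent vertices have intersecting intervals. So for large $t$, the finite set $V_t$ separates $c$ from $p$. Apply the observation to the triangles having a vertex that can be reached from $c$ without meeting $V_t$. This gives a loop $c_t$ with vertices in $V_t$, and $c_t\to p$ as $t\to\infty$.

**Lemma 3.1.** *Every subpacking satisfies $\sum_{v\in E_c}r_v^2<\infty$, and has loops tending to $p$ whose lengths tend to $0$.*

*Proof.* By Lemma 2.1 it suffices to treat a packing. Put $s_v=\min(r_v,\pi)$ and
$$a(t)=\sum_v s_v^2\,\frac{|J_v\cap[0,t]|}{\mu_v},\qquad L(t)=\sum_{V_t}s_v,\qquad b(t)=\sum_{V_t}\mu_v .$$
If $v\notin c$ and $d(v)<t$, then $D_v$ lies between $c$ and $c_t$. By Lemma 2.2, this annulus has area at most $\pi|c|+2L(t)$. Also $\sum_{V_t}s_v^2\le\pi L(t)$. Hence $a\lesssim1+L$.

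Cauchy–Schwarz gives $L^2\le a'b$ almost everywhere. If $a$ were unbounded, then for almost all large $t$ we would have
$$1\lesssim L/a\le b+a'/a^2 .$$
The right side is integrable at infinity, since $\int b\le\|\mu\|_2^2$. This is impossible. So $\sum s_v^2<\infty$, and therefore $\sum r_v^2<\infty$.

Finally, $c_t$ has length at most $2\sum_{V_t}r_v$. The integral of this bound over $t$ is at most $2\sum r_v\mu_v<\infty$. ∎

**Lemma 3.2.** *For every subpacking, the interior of $E_c$ is conformally $\mathbb D^*$, with $p$ corresponding to $0$.*

*Proof.* Write it as $\{a<|z|<1\}$, with $p$ at the inner boundary and metric $\lambda|dz|$. All vertex angles are at least $2\pi$. So $\lambda$ is continuous, its zeros are isolated, and $\log\lambda$ is subharmonic.

Suppose $a>0$. Perturb the short loops of Lemma 3.1 to smooth Jordan curves $\gamma_m$ that avoid the vertices and whose lengths still tend to $0$. Choose $a<|z_0|<b<1$ with $\lambda>0$ at $z_0$ and on $|z|=b$.

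On the ring between $\gamma_m$ and $|z|=b$, let $H$ be the harmonic function with boundary values $\log\lambda$. Write $e^H=|z|^\nu|F|$, where $0\le\nu<1$ and $F$ is holomorphic and continuous up to the boundary. Then $\lambda(z_0)\le|F(z_0)|$, and $|F|\le\lambda/a$ on the boundary. Cauchy's formula for $F(z)(z_0/z)^N$ gives
$$\lambda(z_0)\lesssim(|z_0|/b)^N+a^{-N}\int_{\gamma_m}\lambda|dz|,$$
uniformly in $N$ and in large $m$. Let $m\to\infty$ and then $N\to\infty$. We get $\lambda(z_0)=0$, a contradiction. ∎

Theorem B follows from Lemma 3.2 and (N).

We also need an end angle for a subpacking $w$. For $v\in c$, let $\beta_w(v)$ be the *inner angle*, that is, the angle of $E_c$ at $v$. Put
$$\tau_w(c)=\sum_{v\in c}\big(\pi-\beta_w(v)\big),\qquad
\theta_p(w)=\tau_w(c)-\operatorname{Area}_wE_c-\sum_{v\in E_c\setminus c}\operatorname{ex}_w(v). \tag{7}$$

**Lemma 3.3.** *The number $\theta_p(w)$ is finite, nonnegative and independent of $c$. For any loops $c_m\to p$,*
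$$\theta_p(w)=\lim_m\tau_w(c_m)=\inf_c\tau_w(c).$$
*For a packing, $\theta_p$ is the cone angle. If all ends are parabolic, then*
$$\operatorname{Area}S_w+\sum_{v\in V}\operatorname{ex}_w(v)+\sum_{p\in P}\theta_p(w)=-2\pi\chi(S). \tag{8}$$

*Proof.* In the coordinate of Lemma 3.2, Ahlfors' Schwarz lemma gives $|z|\lambda\le1/\log(1/|z|)$. Let $M(s)$ be the mean of $\log(|z|\lambda)$ on $|z|=e^s$. It is convex and bounded above as $s\to-\infty$, so it is nondecreasing.

A circle $|z|=e^s$ avoiding the vertices has total geodesic curvature $2\pi M'(s)\ge0$. By Gauss–Bonnet, the area plus the excess between $c$ and this circle is $\tau_w(c)-2\pi M'(s)\le\tau_w(c)$. Letting $s\to-\infty$ proves finiteness and nonnegativity. The other claims follow from (7) and Gauss–Bonnet. ∎

## 4. Existence: proof of Theorem A

### Step 1. Necessity

Suppose a region $U$ has geodesic sides in a hyperbolic metric with cone angles $\Theta$. Let $\beta(U)$ be the sum of its $\ell(U)$ corner angles. Gauss–Bonnet gives
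$$\operatorname{Area}U+\beta(U)=\pi\big(\ell(U)-2\chi(U)\big)-\sum_{i\in I(U)}\theta_i. \tag{9}$$
In a realization, the image of the frontier of $U$ bounds a set with the same topology and the same punctures as $U$. For this set the left side of (9) is positive, which proves (1).

### Step 2. The approximations exist

We first record a simple fact.

**(∗)** Let $\widehat U$ be a component of the complement in $\bar S$ of a nonempty finite simple graph without isolated vertices. Then $\ell(\widehat U)-2\chi(\widehat U)\ge1$, unless $\widehat U$ is the complement of a single edge in a sphere.

Indeed, $\ell\ge2$ and $\chi\le1$. Equality in both means that $\widehat U$ is a disc bounded by one edge traversed twice.

Let $\Theta\in\mathcal A(K)$. Suppose that, for some large $m$, a connected vertex set $W$ of $\widehat K_m$ violates the hypothesis of (F). Add to $W$ every vertex all of whose neighbours lie in $W$. This does not change $F_W$, so the violation persists.

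Let $\widehat U$ be the union of the open stars of the vertices of $W$, and put $U=\widehat U\setminus P$. The frontier $\Gamma$ of $\widehat U$ is now a union of edges. The number $\ell$ of sides equals the number of triangles with exactly one vertex in $W$. If $E_W$ edges meet $W$, then
$$2E_W=3F_W-\ell,\qquad \chi(U)=|W\setminus P|-E_W+F_W.$$
The violation therefore reads
$$\sum_{p_i\in W}\theta_i\ge\pi\big(\ell-2\chi(U)\big). \tag{10}$$
If $W\cap P=\emptyset$, then (∗) forces $\bar S$ to be a sphere and $n\le2$, contrary to $\chi(S)<0$. So $W$ contains a puncture.

By (10), $\ell\le2+\sum\theta_i/\pi$. The combinatorial distance in $\widehat K_m$ from $p_j$ to any fixed loop tends to infinity. So for large $m$, a component $\Gamma_j$ of $\Gamma$ containing $p_j$ lies in a fixed disc containing no other puncture. Since $\widehat U$ contains a puncture other than $p_j$, it lies on the outer side of $\Gamma_j$.

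For each such $j$, add to $U$ the graph $\Gamma_j$ and everything it encloses, except $p_j$. This replaces a hole by a puncture. It preserves $\chi(U)$, decreases $\ell$, and adds $\theta_j\ge0$ to the left side of (10). The result is a region of $K$ violating (1), a contradiction.

Hence $u_m$ exists for all large $m$. Write $X_m$ for the corresponding cone surface.

### Step 3. The radii do not collapse

By (3), the radii are bounded at each fixed vertex. So every subsequence has a further subsequence along which they converge pointwise to some $r:V\to[0,\infty)$. We claim that $r>0$.

Otherwise, let $Z$ be a connected component of $\{r=0\}$, and let $H$ be the set of vertices outside $Z$ that are adjacent to $Z$. Fix $x\in Z$. For each $v\in H$, the disc $D_v\subset X_m$ has radius bounded below, and its distance from $x$ tends to $0$. Lemma 2.3, applied to finite subsets of $H$, shows that $H$ is finite.

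Let $U$ be the union of the open stars of the vertices of $Z$. By (3), every angle at a vertex of $H$ in a triangle of $U$ tends to $0$. In particular, no vertex of $H$ has all its triangles in $U$. So the frontier of $U$ is a finite union of edges, $U$ is a region, and $\beta(U)\to0$ in $X_m$.

The area of $U$ also tends to $0$. For each $i\in I(U)$, fix a loop $c_i$ with $E_{c_i}\subset U$. Its vertices lie in $Z$, so its length tends to $0$. The area it encloses in $X_m$ is at most its length: remove an arbitrarily small neighbourhood of $p_i$ and apply Lemma 2.2. The rest of $U$ consists of finitely many triangles, each of which degenerates.

By (9), however, $\operatorname{Area}U+\beta(U)$ is a positive constant independent of $m$. This contradiction proves that $r>0$. So the limit is a packing $u$.

### Step 4. The limit is a $\Theta$-realization

Fix $p_i$, a loop $c$ around it, and a second loop $c'$ in the interior $E^\circ$ of $E_c$. Map the open disc bounded by $c$ in $X_m$ conformally to $\mathbb D$, with $p_i\mapsto0$. Let $\lambda_m|dz|$ be the resulting metric.

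Since the radii converge, there are simplicial maps from an exhaustion of $S_u$ into $X_m$ that are $(1+o(1))$-bi-Lipschitz on each fixed triangle. Composing gives embeddings $j_m$ of an exhaustion of $E^\circ$ into $\mathbb D^*$, whose dilatations tend to $1$ locally uniformly. By compactness of bounded quasiconformal maps, a subsequence converges to a map $j$ that is either constant or a conformal embedding.

The curve $j_m(c')$ surrounds $0$, and the ring between it and $\partial\mathbb D$ has bounded modulus. So its diameter is bounded below, and $j$ is an embedding. By convergence of winding numbers, $j$ omits $0$, and the closed Jordan domain bounded by $j(c')$ contains both $0$ and $j(E_{c'})$.

We have $\Delta\log\lambda_m=\lambda_m^2$ and $\lambda_m\le1/(|z|\log(1/|z|))$. By Harnack's inequality and elliptic regularity, a subsequence converges either locally uniformly to $0$, or smoothly on $\mathbb D^*$ to a density $\lambda$ of curvature $-1$. The first case is impossible, because the area of a fixed triangle has a positive limit. So $j$ is isometric for $\lambda$.

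By (N), $\lambda$ has a cone point or cusp at $0$. Its angle is the total geodesic curvature of $|z|=1/2$ minus the enclosed area. Both terms pass to the limit, the area by dominated convergence. So the angle is $\theta_i$.

For each puncture, replace $E_{c'}$ by the Jordan domain bounded by $j(c')$, glued along $j$. This gives a $\Theta$-realization.

### Step 5. Filling

Suppose $p$ is parabolic. In any realization, Lemma 3.2 shows that the image of $E^\circ$ is a ring of infinite modulus in the disc bounded by the image of $c$. It therefore omits only $p$.

Conversely, suppose a realization fills and $p$ has positive angle. Let $\delta$ be the distance from $p$, and for small $\rho$ put
$$\mu_\rho(v)=\rho^{-1}\big|\delta(D_v)\cap[\rho,2\rho]\big|.$$
The disc $D_v$ contains a disc of diameter $\rho\mu_\rho(v)$ lying in $\{\rho\le\delta\le2\rho\}$. Comparing areas gives $\|\mu_\rho\|_2\lesssim1$. Every path to $p$ has $\mu_\rho$-weight at least $1$ for all small $\rho$.

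Choose $\rho_k\to0$ so that the supports of the $\mu_{\rho_k}$ are disjoint. Then $\sum_k\mu_{\rho_k}/k$, plus any positive element of $\ell^2(V)$, shows that $p$ is parabolic. At a cusp, use a Busemann function and intervals of length $1$ in the same way.

### Step 6. Angles realized by every triangulation

Assume (2). Let $U\ne S$ be a region, and let $\widehat U$ be $U$ with its punctures filled in. Then (1) reads
$$\sum_{i\in I(U)}(\theta_i-2\pi)<\pi\big(\ell(U)-2\chi(\widehat U)\big).$$
This follows from (∗) and the second inequality in (2). In the exceptional case of (∗), it follows from the first inequality.

Conversely, the first inequality in (2) is always necessary. If some $\theta_i>2\pi$, choose $K$ with a 3-cycle bounding a disc that contains exactly the punctures with $\theta_i>2\pi$. Then (1) gives the second inequality. ∎

## 5. Rigidity: proof of Theorem C

In this section all ends are parabolic. So every packing defines a cone metric on $\bar S$, and its radii are square summable.

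We compare two packings through their maximum. By (8), it is enough to show that the maximum loses no angle at the ends. We do this by finding loops on which the same packing is the larger at every vertex, apart from at most one vertex whose inner angle is negligible.

### Geometry near a cone point

The classical Ring Lemma needs flowers that develop injectively (see [HZ]), which we cannot assume. We use the following substitute.

**Lemma 5.1.** *Suppose a packing has angle $\theta>0$ at $p$, and the degrees near $p$ are at most $d_0$. Then adjacent radii near $p$ have bounded ratio.*

*Proof.* Suppose that $x_m\sim v_m$ tend to $p$ and $r_{x_m}/r_{v_m}\to0$. Put $N=\lfloor2+\sum\theta_i/\pi\rfloor$. The combinatorial ball of radius $Nd_0+1$ about $x_m$ has boundedly many vertices. By pigeonholing, there are numbers
$$r_{x_m}\le a_m<b_m\le r_{v_m},\qquad a_m/b_m\to0,$$
such that no radius in this ball lies in $(a_m,b_m)$.

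Call a vertex *small* if its radius is at most $a_m$, and *large* otherwise. Call an edge *mixed* if it has one endpoint of each kind. Every triangle has zero or two mixed edges, so $x_mv_m$ lies in a strip of triangles joined along mixed edges.

During the first $Nd_0$ steps along the strip, the small vertices stay within distance $O(a_m)$ of $x_m$, and the large ones have radius at least $b_m$. By Lemma 2.3, at most $N$ large vertices occur, and hence at most $Nd_0$ mixed edges. So the strip closes up within $Nd_0$ steps.

Let $\ell$ be the number of its triangles with two large vertices. Let $\beta>0$ be the sum of its angles at large vertices. By (3), $\beta\to0$. Let $\sigma$ be the simple closed polygon through the tangency points on the mixed edges. Let $A_1$ be the area of the part of the strip on the large side of $\sigma$. Adding the angles of the triangles and quadrilaterals in that part shows that the total turning of $\sigma$ toward the small side is
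$$\pi\ell-\beta-A_1.$$

The polygon $\sigma$ bounds a disc near $p$, of area $A_2$. Its turning toward that disc is $\gamma+A_2$, where $\gamma=\theta$ if the disc contains $p$, and $\gamma=2\pi$ otherwise. Both areas tend to $0$. Since $\ell\ge0$, comparing signs shows that for large $m$ the disc is on the small side. Hence
$$\pi\ell-\gamma=\beta+A_1+A_2 .$$
The right side is positive and tends to $0$, while the left side takes finitely many values. This is a contradiction. ∎

For a function $h$ on $V$ and an edge $e=vx$, write $|\nabla_eh|=|h_v-h_x|$.

**Lemma 5.2.** *Let $u$ be a packing with angle $\theta$ at $p$. Assume that $\theta<3\pi$ or that the degrees are bounded near $p$. Suppose that $\sum_eC_e|\nabla_eh|^2<\infty$. Then there are loops $c_m\to p$ such that one of the following holds.*

- *(a) The oscillation of $h$ on $c_m$ tends to $0$.*
- *(b) We have $\theta\ge2\pi$, and there are vertices $v_m\in c_m$ such that the oscillation of $h$ on $c_m\setminus\{v_m\}$ tends to $0$ and*
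$$\sum_{v\in c_m\setminus\{v_m\}}r_v=o(r_{v_m}). \tag{11}$$

*Proof.* For an edge $e$ with triangles $T,T'$, put $l_e^*=\varrho_T+\varrho_{T'}$. Then $l_e^*\asymp C_el_e$, and the two incentres are at distance at most $l_e^*$.

First assume $\theta>0$. Let $\zeta(T)$ be the distance from $p$ to the incentre of $T$, so that $\varrho_T\le\zeta(T)$. Let $G_t$ be the set of edges between a triangle with $\zeta<t$ and one with $\zeta\ge t$. For small $t$, it contains a loop around $p$, by the observation opening §3. A given edge $e$ belongs to $G_t$ for a set of $t$ of measure at most $l^*_e$. If $e\in G_t$ and $t<2\rho$, then the discs at both endpoints of $e$ meet $B(p,4\rho)$.

*Choice of scales.* Put $G(\rho)=\bigcup_{\rho<t<2\rho}G_t$. We claim that there are a constant $M$ and scales $\rho_m\to0$ such that every vertex of $G(\rho_m)$ has radius at most $M\rho_m$, with at most one exception $v_m$. Moreover, an exception is needed only if $\theta\ge2\pi$.

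For bounded degree, Lemma 5.1 and (3) give $r_v\lesssim\varrho_T$ for $v\in T$. So there are no exceptions.

Now let $\theta<3\pi$. Call $v$ *huge at scale $\rho$* if $D_v$ meets $B(p,4\rho)$ and $r_v\ge M\rho$. By Lemma 2.3 with $\Omega=\theta$, we can fix $M$ so that at most $\lfloor\theta/\pi\rfloor$ vertices are huge at any small scale. If there are arbitrarily small scales with no huge vertex, the claim holds.

Otherwise, take vertices $v$ that are huge at scales tending to $0$. They tend to $p$, so $r_v\to0$. Each is still huge at the scale $\rho=r_v/M$, where its radius equals $M\rho$. At this scale, at most $\lfloor\theta/\pi\rfloor-1\le1$ vertices of $G(\rho)$ have radius greater than $M\rho$. This proves the claim.

After passing to a subsequence and enlarging $M$, either there are no exceptions or $r_{v_m}/\rho_m\to\infty$.

*Choice of loops.* Let $\mathcal G_m$ be the set of edges of $G(\rho_m)$ that do not contain the exception. Their discs lie in $B(p,(4+2M)\rho_m)$. By (5) and an area comparison,
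$$\sum_{e\in\mathcal G_m}C_el_e^2\le4\pi\sum_{v\text{ a vertex of }\mathcal G_m}r_v^2\lesssim\rho_m^2 .$$
The energy of $h$ on $\mathcal G_m$ tends to $0$. Using Cauchy–Schwarz for the first estimate, we get
$$\int_{\rho_m}^{2\rho_m}\sum_{G_t\cap\mathcal G_m}|\nabla_eh|\,dt\lesssim\sum_{\mathcal G_m}C_el_e|\nabla_eh|=o(\rho_m),\qquad
\int_{\rho_m}^{2\rho_m}\sum_{G_t\cap\mathcal G_m}l_e\,dt\lesssim\rho_m^2 .$$
So for some $t$, the first integrand is $o(1)$ and the second is $O(\rho_m)$. Take a loop $c_m\subset G_t$. Along a subsequence, either these loops avoid the exceptions, giving (a), or they contain them, giving (b).

If $\theta=0$, define $\zeta$ using the distance from a fixed base point, restrict to the cusp, and take $t\in(m,m+1)$. Since $\sum_eC_el_e^2\le4\pi\sum r_v^2<\infty$, the same Cauchy–Schwarz estimate gives (a). ∎

**Lemma 5.3.** *Suppose a packing has angle at least $2\pi$ at $p$, and loops $c_m\to p$ with vertices $v_m$ satisfy (11). Then the inner angle of $c_m$ at $v_m$ tends to $0$.*

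*Proof.* Work in the complete model cone. It is CAT(0), and its geodesics extend indefinitely. Let $a,b$ be the points where $c_m$ leaves $D_{v_m}$. The remaining arc $\gamma$ of $c_m$ has length $L=o(r_{v_m})$.

The chord $[a,b]$ of $D_{v_m}$ is a local geodesic, hence a shortest path, so its length is at most $L$. Thus one of the two angles of $c_m$ at $v_m$ tends to $0$.

If it were the outer angle, the Jordan curve $\gamma\cup[a,b]$ would enclose $v_m$. But this curve lies in the closed ball of radius $L$ about $a$. The geodesic ray from $a$ through $v_m$ joins $v_m$ to infinity outside that ball, a contradiction. ∎

### Comparison

**Proposition 5.4.** *Let $u,u'$ be packings with cone angles $\Theta\le\Theta'$. Suppose that, for each $i$, either $\theta_i<3\pi$ or the degrees are bounded near $p_i$. Then $u'\le u$.*

*Proof.* For $0<s<1$, put
$$w_s=\max(u,u'-s),\qquad h=\min\big(1,(u'-u)^+\big).$$
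Each $w_s$ is a subpacking. By (8), its total excess is at most $-2\pi\chi(S)$.

*The function $h$ has finite energy for the conductances of $u$.* If $h_v\le s$, then $w_s(v)=u(v)$, while $w_s(x)\ge u(x)+(h_x-s)^+$ for every $x$. In a triangle containing $v$ and $x$, raise $u(x)$ by $(h_x-s)^+\le1$. By (4) and (Comp), this increases the angle at $v$ by at least a constant times $\kappa_{vx}(h_x-s)^+$. The remaining changes needed to reach $w_s$ only increase this angle. Hence
$$\operatorname{ex}_{w_s}(v)\gtrsim\sum_{x\sim v}C_{vx}(h_x-s)^+\qquad\text{whenever }h_v\le s,$$
uniformly in $s$. Sum over $v$ and integrate over $s\in(0,1)$. This gives $\sum_eC_e|\nabla_eh|^2<\infty$.

*The maximum loses no angle.* Fix $p=p_i$ and take the loops of Lemma 5.2. Along a subsequence, $h$ converges uniformly to a constant $h_0$ on their non-exceptional vertices. Fix $s\ne h_0$ and write $w=w_s$.

Say that $u$ is *active* at $v$ if $w(v)=u(v)$, and that $u'$ is active at $v$ if $w(v)=u'(v)-s$. If a packing $y\in\{u,u'\}$ is active at $v$, then every angle at $v$ is at least as large for $w$ as for $y$. The increments add up to $\operatorname{ex}_w(v)$. So for $v\in c_m$,
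$$\beta_w(v)\le\beta_y(v)+\operatorname{ex}_w(v). \tag{12}$$
Since the total excess is finite, $\sum_{v\in c_m}\operatorname{ex}_w(v)\to0$.

Because $s\ne h_0$, one fixed packing $y$ is active at all non-exceptional vertices of $c_m$ for large $m$. Suppose that we are in case (b) and that the other packing $y'$ is active at $v_m$. Then (11) holds for $y'$. This is given if $y'=u$. If $y'=u'$, it follows from $u'(v_m)\ge u(v_m)$ and $u'\le u+1$ on the rest of the loop. Since $\theta_i'\ge\theta_i\ge2\pi$, Lemma 5.3 applies to $y'$. Then (12) for $y'$ gives $\beta_w(v_m)=o(1)$.

In all cases, summing over the loop gives $\tau_w(c_m)\ge\tau_y(c_m)-o(1)$. Therefore $\theta_p(w)\ge\theta_p(y)\ge\theta_i$.

*Conclusion.* For all but finitely many $s$, this inequality holds at every puncture. Then (8) gives $\operatorname{Area}S_{w_s}\le\operatorname{Area}S_u<\infty$. But $w_s\ge u$, and area is strictly increasing in each radius. So $w_s=u$, that is, $u'-s\le u$. Let $s\to0$. ∎

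### Proof of Theorem C

By Theorem A, there is a packing $u$ with angles $\Theta$. Let $u'$ be any packing with angles at least $\Theta$. For $0<\delta<1$ we have $(1-\delta)\Theta\in\mathcal A(K)$, so there is a packing $u^\delta$ with these angles. Proposition 5.4 gives $u,u'\le u^\delta$. By (8),
$$\operatorname{Area}S_{\max(u,u')}\le\operatorname{Area}S_{u^\delta}=\operatorname{Area}S_u+\delta\sum\theta_i .$$
Letting $\delta\to0$ gives $u'\le u$. This proves assertion 2, and assertion 1 follows by symmetry.

By Steps 3–5 of §4, every subsequence of $(u_m)$ has a further subsequence converging to a packing with angles $\Theta$. That packing is $u_\Theta$, which proves assertion 3.

Now let $K$ have bounded degree. Theorems A and B, together with uniqueness, show that $\Theta\mapsto u_\Theta$ is a bijection onto the set of all packings. Every packing lies below the cusped packing $u_{\mathbf 0}$, which has finite area. So the inverse map is continuous, by (7) and dominated convergence.

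If $\Theta^k\to\Theta$ in $\mathcal A(K)$, then eventually $\Theta^k\le\Theta^+$ for some $\Theta^+\in\mathcal A(K)$. Thus $u_{\Theta^k}$ lies in the compact set of packings between $u_{\Theta^+}$ and $u_{\mathbf 0}$. Every limit point has angles $\Theta$, so $u_{\Theta^k}\to u_\Theta$. ∎

## 6. Sharpness: proof of Theorem D

The next lemma reduces the problem to constructing subpackings.

**Lemma 6.1.** *Let $p$ be a parabolic end. If a subpacking $w$ lies below a packing $u$, then $\theta_p(u)\le\theta_p(w)$. The packing $\hat w$ of Lemma 2.1 satisfies $\theta_p(\hat w)=\theta_p(w)$.*

*Proof.* First suppose that $g=u-w$ is bounded on $E=E_c$. Use only the triangles of $E$, and write $\phi^E$ for the corresponding angle sums. Integrating (4) along the segment from $u$ to $w$ gives
$$\phi^E_w(v)-\phi^E_u(v)=-\Delta g(v)+B_vg_v,\qquad\Delta g(v)=\sum_{x\sim v}\bar C_{vx}(g_x-g_v).$$
Here $\bar C$ is the averaged conductance, $B_v\ge0$, and $\sum B_vg_v=\operatorname{Area}_uE-\operatorname{Area}_wE$. By Lemma 3.3, $\Delta g$ is absolutely summable. Summing over $v$ and using (7) gives
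$$\theta_p(w)-\theta_p(u)=\sum_v\Delta g(v).$$

Let $\mathcal E(f)=\sum_e\bar C_e|\nabla_ef|^2$. With $d$ as in §3, put $\eta_R=\min(1,(2-d/R)^+)$. These functions have finite support and tend pointwise to $1$. By (5) and (Comp), $\mathcal E(\eta_R)\lesssim\|\mu\|_2^2/R^2$. For finitely supported $\eta$, summation by parts gives
$$\mathcal E(\eta g)=-\sum_v\eta_v^2g_v\Delta g(v)+\sum_{vx}\bar C_{vx}g_vg_x(\eta_v-\eta_x)^2.$$
By Fatou's lemma, $\mathcal E(g)<\infty$. Hence
$$\Big|\sum\eta_R\,\Delta g\Big|\le\mathcal E(\eta_R)^{1/2}\,\mathcal E(g)^{1/2}\to0,$$
and $\theta_p(w)=\theta_p(u)$.

In general, apply this to $w_M=\max(w,u-M)$. It gives $\tau_{w_M}(c)\ge\theta_p(u)$ for every loop $c$. Let $M\to\infty$ and take the infimum over $c$. This proves the first claim.

The subpackings converging to $\hat w$ agree with $w$ near $p$, so each satisfies $\tau(c)\ge\theta_p(w)$ for all $c$. The same then holds for $\hat w$. This gives $\theta_p(\hat w)\ge\theta_p(w)$, and the first claim gives equality. ∎

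Write $\theta=3\pi+a+b$ with $0<a<b<\pi$. We shall construct $K$ and subpackings $w,w'$ with
$$\theta_p(w)=\theta_p(w')=\theta,\qquad\theta_p(\max(w,w'))\le3\pi+2a<\theta. \tag{13}$$
This suffices. By Lemma 6.1, both $\hat w$ and $\hat w'$ have angle $\theta$. If they were equal, they would lie above $\max(w,w')$, and the same lemma would contradict (13).

### The triangulation

Take vertices $0,1,2,\dots$ and quadrilaterals
$$Q_j=(j,\ j+2,\ j+5,\ j+3),\qquad j\ge0.$$
They form half of the square-tiled cylinder $\mathbb R^2/\mathbb Z(3,-2)$, in which the vertex $(x,y)$ is named $2x+3y$. The union $\bigcup_{i\ge j}Q_i$ is a half-open annulus bounded by the 5-cycle
$$c_j=(j,\ j+2,\ j+4,\ j+1,\ j+3).$$
Triangulate $Q_j$ by inserting a path of $N_j\ge2$ edges from $j$ to $j+5$, and joining each interior vertex of the path to both $j+2$ and $j+3$. The integers $N_j$ are chosen below.

For the compact part, take the classical triangulation of the closed orientable surface of genus $6$ whose 1-skeleton is the complete graph on $12$ vertices. Remove the open pentagon formed by three consecutive triangles at one vertex, and glue in the annulus along $c_0$.

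The result is a locally finite simplicial triangulation $K$. Its end is parabolic, as one sees by putting weight $1/k$ on the disjoint cycles $c_{5k}$.

Every vertex of the compact part, including $0,\dots,4$, lies in at least seven triangles of that part. Give all these vertices one common radius, so small that the equilateral triangles have angles greater than $2\pi/7$. These vertices then have positive excess, whatever the remaining radii are.

### Labelling one quadrilateral

Suppose that $r_j,r_{j+2},r_{j+3}$ and an angle $\omega_j\in(0,\pi)$ are given. In the Poincaré disc, place two overlapping discs of radii $r_{j+2}$ and $r_{j+3}$, so that the complement of their union in the Riemann sphere is a lune of angle $\omega_j$. By the triangle inequality, there is a disc $Y_0$ of radius $r_j$ externally tangent to both. It cuts the lune into two curvilinear triangles. Let $R_j$ be the one that does not contain the circle at infinity.

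A Möbius map takes the lune to a Euclidean wedge of angle $\omega_j$. So $Y_0$ continues to a chain of successively tangent discs $Y_1,Y_2,\dots$ in $R_j$, each tangent to both sides of the lune, converging to its corner. The hyperbolic radius of $Y_N$ is asymptotic to a positive constant times
$$\Big(\frac{1-\sin(\omega_j/2)}{1+\sin(\omega_j/2)}\Big)^N. \tag{14}$$

Give the inserted path the radii of $Y_0,\dots,Y_{N_j}$. In particular, this defines $r_{j+5}$. Each triangle angle is the angular measure of an arc bounding the corresponding interstice. So the interior vertices of the path have angle sum exactly $2\pi$.

Let $N_j\to\infty$. The wedge picture shows that the angle of $Q_j$ at $j+5$ tends to $\pi+\omega_j$. The angles at $j$, $j+2$, $j+3$ tend to the angular measures $\psi_0,\psi_2,\psi_3$ of the three sides of $R_j$. The corners of $R_j$ have angles $0,0,\omega_j$, so Gauss–Bonnet gives
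$$\psi_0\cosh r_j+\psi_2\cosh r_{j+2}+\psi_3\cosh r_{j+3}+\operatorname{Area}R_j=\pi-\omega_j .$$
If $r_{j+3}\to0$ with the other data fixed, then $R_j$ shrinks to the tangency point of the other two discs. Hence
$$(\psi_0,\psi_2,\psi_3)\to(0,\,0,\,\pi-\omega_j). \tag{15}$$

### The two subpackings

Fix $0<\eta<\pi-b$. For $w$, put
$$\omega_j=\begin{cases}a+\eta2^{-j}&j\text{ even},\\ b+\eta2^{-j}&j\text{ odd}.\end{cases}$$
For $w'$, exchange $a$ and $b$.

Choose $N_0,N_1,\dots$ in turn, using the same integers for both labels. When $N_j$ is chosen, the radii $r_0,\dots,r_{j+4}$ are already fixed. Taking $N_j$ large brings the angles of $Q_j$ as close to their limits as we wish. It also makes $r_{j+5}$ as small as we wish, which controls (15) for $R_{j+2}$. We can therefore arrange the following.

- **(i)** For both labels and all $j\ge2$, the angles of $Q_j$ at $j,\ j+2,\ j+3,\ j+5$ are within $\eta2^{-j-1}$ of
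$$0,\quad0,\quad\pi-\omega_j,\quad\pi+\omega_j$$
respectively. The last estimate also holds for $j=0,1$.
- **(ii)** The radius at $j+5$ is larger for the label with the smaller $\omega_j$. This is possible by (14).

Let $j\ge5$. By (i), the quadrilaterals $Q_{j-5}$ and $Q_{j-3}$ alone give the vertex $j$ an angle sum of at least
$$2\pi+\omega_{j-5}-\omega_{j-3}-20\,\eta2^{-j}=2\pi+4\,\eta2^{-j}.$$
So $w$ and $w'$ are subpackings.

Again by (i), the inner angles of $c_j$ at $j,\ j+1,\ j+2$ tend to $0$. Those at $j+3$ and $j+4$ are $\pi-\omega_j+o(1)$ and $\pi-\omega_{j+1}+o(1)$. Thus for both labels,
$$\tau(c_j)=3\pi+\omega_j+\omega_{j+1}+o(1)\longrightarrow\theta .$$

Finally, consider $\max(w,w')$. Since $j+3=(j-2)+5$, condition (ii) shows that the larger label at $j+3$ is the one with $\omega_j=a+\eta2^{-j}$. Passing to the maximum keeps this radius and can only increase the neighbouring radii. So for the maximum, the angle of $Q_j$ at $j+3$ is at least $\pi-a-o(1)$. The same holds for $Q_{j+1}$ at $j+4$. Therefore
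$$\tau_{\max(w,w')}(c_j)\le5\pi-2(\pi-a)+o(1)=3\pi+2a+o(1).$$
This proves (13), and with it Theorem D. ∎
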